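\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\renewcommand{\phi}{\varphi}

\title[The Hanf number for amalgamation]{The Hanf number for amalgamation and filled complexes in universal classes}
\author{Claude}
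\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Hanf number for amalgamation, even for universal classes in countable vocabularies, must be at least the Hanf number of $\cL_{\omega_1,\omega_1}$. In particular it is neither $\beth_{\omega_1}$ nor $\beth_{(2^{\aleph_0})^+}$, and it is at least the first $\omega$-Erd\H{o}s cardinal if there is one. Under $V=L$ we determine exactly how late the first failure of amalgamation can occur in such a class. The examples are structures we call \emph{filled complexes}, whose higher-arity versions are modelled on the polygroupoids of Goodrick, Kim and Kolesnikov.
\end{abstract}

\maketitle

\section*{Introduction and outline of results}

This paper shows that the first cardinal in which an abstract elementary class fails amalgamation can lie far above the Hanf number for the existence of models. Fix an infinite cardinal $\theta$ and a sentence $\sigma$ of $\cL_{\theta^+,\theta^+}$ whose models have bounded size. We attach to $\sigma$ a class of \emph{filled complexes}, axiomatized by a universal sentence of $\cL_{\theta^+,\omega}$. This class has amalgamation in $\lambda$ whenever $\sigma$ has a model of size at least $\lambda$, and it fails amalgamation in all sufficiently large cardinals. This settles, negatively and in ZFC, the question of whether amalgamation has the same Hanf number as the existence of models. We do not decide whether ZFC proves that a Hanf number for amalgamation exists at all.

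\subsection*{Background on the Hanf number for amalgamation}

A sentence of $\cL_{\omega_1,\omega}$ with a model of size $\beth_{\omega_1}$ has arbitrarily large models. For abstract elementary classes with L\"owenheim--Skolem number $\theta$, the same is true with $\beth_{(2^\theta)^+}$ in place of $\beth_{\omega_1}$. Grossberg conjectured in \cite{Gr} that amalgamation also has a Hanf number: a cardinal $\mu$, depending only on $\theta$, such that amalgamation in $\mu$ implies amalgamation in every larger cardinal. The two beth numbers above are the natural candidates for its value.

Baldwin, Kolesnikov and Shelah gave the first lower bounds in \cite{BKS}. Kolesnikov and Lambie-Hanson \cite{KLH} then proved that for the family of \emph{coloring classes} the Hanf number exists and is exactly $\beth_{\theta^+}$. This is the best lower bound for the general problem that we know of. In the other direction, Baldwin and Boney \cite{BB} showed that amalgamation in all sufficiently large cardinals below a strongly compact $\kappa>\theta$ implies amalgamation from $\kappa$ on. Large cardinals are known to be relevant to the analogous problems for joint embedding (Boney and Souldatos \cite{BS}) and for tameness (Boney and Unger \cite{BU}). For amalgamation, the gap between $\beth_{\theta^+}$ and a strongly compact cardinal had remained.

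\subsection*{Summary of results}

Section~1 fixes the definitions of the amalgamation properties and of the Hanf numbers.

In Section~2 we introduce $n$-ary filled complexes. They depend on a ``problem,'' which asks for an embedding of a given structure into a model of a fixed universal sentence. We prove that they always have $k$-amalgamation for $k<n$, and that they have $n$-amalgamation in $\lambda$ if and only if every instance of the problem of size at most $\lambda$ is solvable (Theorem~\ref{amalgamation}). Ordinary amalgamation is the case $n=2$.

Section~3 contains the main result (Theorem~\ref{main}). We design a problem whose instances are all solvable, roughly speaking, for just as long as $\sigma$ has models. It follows that any Hanf number for amalgamation is at least the Hanf number of $\cL_{\theta^+,\theta^+}$ (Corollary~\ref{lower_bound}).

In Section~4 we compute examples. There are universal classes with amalgamation exactly up to $\beth_{\theta^+}$, exactly up to $\beth_{(2^\theta)^+}$, exactly up to the first inaccessible cardinal, and exactly below the first $\omega$-Erd\H{o}s cardinal. Under $V=L$, our lower bound on the first failure is optimal (Theorem~\ref{in_L}). Finally, amalgamation in $\aleph_\alpha$ is not absolute between models of GCH for any $\alpha\geq 1$. Milovich and Souldatos \cite{MS} proved this for $1<\alpha<\omega$ and left the other cases open.

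\subsection*{Previously studied examples}

The shape of the construction for $n>2$ follows the polygroupoids of Goodrick, Kim and Kolesnikov \cite{GKK}. These generalize the groupoids of Hrushovski \cite{Hr} and are related to the example of Hart and Shelah \cite{HS}. In a polygroupoid, data is attached to the faces of a simplex, and a single relation $Q$ ties all the faces together. An amalgamation problem of low dimension always leaves some face free, so the first obstruction appears when a whole boundary is prescribed.

In the standard examples of \cite{GKK}, the relation $Q$ is one linear equation over a finite abelian group, so the obstruction is a finite configuration. We have a similar division of labor between faces and simplices, but the role of the equation is played by a system whose unknowns are indexed by tuples from the base. Each face selects a part of the system, and the simplex must carry a solution of the part selected by all of its faces. Whether a boundary can be filled then depends on how large the base is.

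The coloring classes of \cite{BKS} and \cite{KLH} also make a new pair of points responsible for a coloring of the tuples from the base, and we owe that idea to them. The difference is that in a filled complex a solution never has to be extended to new tuples, since an amalgam can leave these unselected. This is what allows the system to be arbitrary.

\subsection*{Notation and conventions}

We work in ZFC, and $\theta$ is a fixed infinite cardinal. Every vocabulary has at most $\theta$ symbols, all of finite arity. The logic $\cL_{\theta^+,\omega}$ allows conjunctions and disjunctions of at most $\theta$ formulas, with finitely many free variables in each formula. The logic $\cL_{\theta^+,\theta^+}$ also allows quantification over blocks of at most $\theta$ variables. The letter $L$ is reserved for the constructible universe.

We write $[n]$ for $\{1,\ldots,n\}$. Tuples are finite and nonempty. If $\ov a=(a_1,\ldots,a_m)$ and $\pi:[l]\to[m]$ is any function, then $\ov a\pi$ denotes $(a_{\pi(1)},\ldots,a_{\pi(l)})$. Similarly, for a formula $\alpha(v_1,\ldots,v_l)$ we write $\alpha^\pi$ for $\alpha(v_{\pi(1)},\ldots,v_{\pi(l)})$. A structure may be empty if its vocabulary has no constants.

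\section{The amalgamation properties and their Hanf numbers}

\subsection{Definitions and basic facts}

All of our examples are universal classes, so nothing from the general theory of abstract elementary classes will be needed.

\begin{definition}
A \emph{universal sentence} is a conjunction of at most $\theta$ sentences of the form $\forall\ov v\,\chi(\ov v)$, where $\chi$ is a quantifier-free formula of $\cL_{\theta^+,\omega}$. A \emph{universal class} is the class of models of a universal sentence, ordered by the substructure relation.
\end{definition}

A structure satisfies a universal sentence if and only if all of its finitely generated substructures do. Hence a universal class is closed under substructures and directed unions, and it is an abstract elementary class with L\"owenheim--Skolem number at most $\theta$. We will use Skolemization in the following standard form.

\begin{fact}
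\label{skolem}
For every sentence of $\cL_{\theta^+,\omega}$ there is a universal sentence $\rho$, in a larger vocabulary, such that the nonempty models of the given sentence are exactly the reducts of the nonempty models of $\rho$.
\end{fact}

\begin{definition}
Let $\cK$ be a universal class and let $k\geq 2$.
\begin{enumerate}
\item A \emph{$k$-system} is a family $(M_s : s\subsetneq[k])$ of members of $\cK$ such that $M_s$ is a substructure of $M_t$ whenever $s\subseteq t$, and $M_s\cap M_t=M_{s\cap t}$ for all $s,t$. It has \emph{size $\lambda$} if every $M_s$ has size $\lambda$.
\item An \emph{amalgam} of the system is some $N\in\cK$ together with embeddings $g_s:M_s\to N$ such that $g_s\subseteq g_t$ whenever $s\subseteq t$. It is \emph{disjoint} if $\bigcup_s g_s$ is injective.
\item $\cK$ has \emph{(disjoint) $k$-amalgamation in $\lambda$} if every $k$-system of size $\lambda$ has a (disjoint) amalgam.
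\end{enumerate}
\end{definition}

Two extensions of a model can always be made disjoint over it by renaming elements. So $2$-amalgamation is the usual amalgamation property, and we simply call it \emph{amalgamation}.

\begin{definition}
\begin{enumerate}
\item A cardinal $\mu\geq\theta$ is a \emph{Hanf bound for amalgamation at $\theta$} if every abstract elementary class with L\"owenheim--Skolem number at most $\theta$ which has amalgamation in $\mu$ has amalgamation in every $\lambda\geq\mu$. The \emph{Hanf number for amalgamation} is the least such $\mu$, if there is one.
\item The \emph{first failure} of a universal class is the least $\lambda\geq\theta$ in which it fails amalgamation, if there is one.
\item $h(\theta)$ is the Hanf number of $\cL_{\theta^+,\theta^+}$: the least cardinal such that every sentence of this logic with a model of size at least $h(\theta)$ has arbitrarily large models.
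\end{enumerate}
\end{definition}

\begin{remark}
The literature contains variants of (1), which assume amalgamation on an interval of cardinals or ask for disjoint amalgams. Our examples have disjoint amalgamation on an initial segment of the cardinals and fail amalgamation everywhere above it. So the lower bounds apply to these variants as well.
\end{remark}

\section{$n$-ary filled complexes}

In this section we define the classes of filled complexes and determine when they have $n$-amalgamation. No set theory is involved until Section~3. We begin with the systems that a simplex will be asked to solve.

\begin{definition}
A \emph{problem} is a triple $\Pi=(\tau,\tau^+,\phi)$ such that:
\begin{enumerate}
\item $\tau$ is a vocabulary consisting of relation symbols of positive arity and \emph{unary} function symbols;
\item $\tau^+$ is a vocabulary containing $\tau$; and
\item $\phi$ is a universal sentence in the vocabulary $\tau^+$.
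\end{enumerate}
A $\tau$-structure is \emph{solvable} if it is empty or embeds into the $\tau$-reduct of a model of $\phi$.
\end{definition}

Fix a problem $\Pi$ for the rest of the section. We need a notion of partial solution, defined on only some of the tuples of a structure.

\begin{definition}
\label{solution}
Let $\At_m$ be the set of atomic $\tau^+$-formulas in the variables $v_1,\ldots,v_m$, and let $S$ be a $\tau$-structure.
\begin{enumerate}
\item An \emph{$m$-label} is a subset of $\At_m$ which is the atomic type of some $m$-tuple in some model of $\phi$.
\item A \emph{complex} on $S$ is a set $D$ of tuples from $S$ such that $\ov a\in D$ implies $\ov a\pi\in D$ for every $\pi$. The \emph{full complex} consists of all tuples from $S$.
\item A \emph{solution on $D$} is a function $q$ which assigns an $m$-label $q(\ov a)$ to each $m$-tuple $\ov a\in D$, in such a way that:
\begin{enumerate}
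\item (Coherence) $\alpha\in q(\ov a\pi)$ if and only if $\alpha^\pi\in q(\ov a)$; and
\item (Agreement) if $\alpha\in\At_m$ is a $\tau$-formula, then $\alpha\in q(\ov a)$ if and only if $S\models\alpha(\ov a)$.
\end{enumerate}
\end{enumerate}
\end{definition}

Each requirement on a solution mentions only one tuple $\ov a$ and the tuples $\ov a\pi$. In particular, a solution restricts to a solution on any smaller complex.

\begin{lemma}
\label{labels}
The statement that $p\subseteq\At_m$ is an $m$-label is equivalent to a Boolean combination, using conjunctions and disjunctions of size at most $\theta$, of the statements ``$\alpha\in p$'' for $\alpha\in\At_m$.
\end{lemma}

\begin{proof}
For terms $t,t'$ in $v_1,\ldots,v_m$, write $t\sim t'$ if the formula $t=t'$ is in $p$. Call $p$ \emph{consistent} if $\sim$ is an equivalence relation respected by the function symbols, and membership of $R(t_1,\ldots,t_l)$ in $p$ depends only on $R$ and the classes of the $t_i$. In that case the classes form a structure $A_p$ generated by a tuple of atomic type $p$, and any structure generated by such a tuple is isomorphic to $A_p$.

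Since $\phi$ is universal, $p$ is a label if and only if $p$ is consistent and $A_p\models\phi$. The last condition says that, for each conjunct $\forall\ov w\,\chi$ of $\phi$ and each tuple $\ov t$ of terms, $\chi(\ov t)$ is true when every atomic formula $\alpha$ is read as ``$\alpha\in p$.'' In all there are at most $\theta$ conditions, each of the required form.
\end{proof}

\begin{lemma}
\label{global}
A $\tau$-structure $S$ is solvable if and only if there is a solution on its full complex.
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. Given an embedding of $S$ into a model of $\phi$, let $q(\ov a)$ be the atomic type of the image of $\ov a$. This is a solution.

Conversely, let $q$ be a solution on the full complex. Add a constant for each element of $S$, and declare the atomic sentence $\alpha(\ov a)$ true if $\alpha\in q(\ov a)$. This is well defined. Indeed, suppose that $\alpha(\ov a)$ and $\beta(\ov b)$ are the same sentence, and write $\ov a=\ov c\pi$ and $\ov b=\ov c\pi'$ for a tuple $\ov c$ without repetitions. Then $\alpha^\pi$ and $\beta^{\pi'}$ are the same formula, so coherence gives $\alpha\in q(\ov a)\Leftrightarrow\beta\in q(\ov b)$.

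Any finitely many closed terms mention only the entries of one tuple $\ov a$, and $q(\ov a)$ is consistent. So the closed terms, modulo the true equations, form a $\tau^+$-structure $A$ in which each tuple $\ov a$ generates a copy of $A_{q(\ov a)}$. Every finite subset of $A$ lies in such a copy, and so $A\models\phi$. By agreement, the natural map $S\to A$ is an embedding of $\tau$-structures.
\end{proof}

\begin{definition}
\label{filled}
Let $n\geq 2$. An \emph{$n$-ary filled complex for $\Pi$} is a structure $M$ partitioned by unary predicates $S,I_1,\ldots,I_n$, and equipped with the symbols of $\tau$, relations $D_m$ for $m\geq1$, and relations $Q_{m,\alpha}$ for $m\geq 1$ and $\alpha\in\At_m$.

A \emph{simplex} of $M$ is a tuple $\ov x\in I_1\times\cdots\times I_n$. We write $\bd_j\ov x$ for the result of deleting its $j$th entry. A \emph{face} is any element of $\prod_{i\neq j}I_i$, for some $j\in[n]$. The axioms are as follows.
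\begin{enumerate}
\item (Base) The relations of $\tau$ hold only of tuples from $S$. The functions of $\tau$ map $S$ into $S$ and fix all other points. We denote the resulting $\tau$-structure on $S$ by $S(M)$.
\item (Faces) $D_m(\ov y,\ov a)$ holds only if $\ov y$ is a face and $\ov a\in S^m$. For each face $\ov y$, the set $D(\ov y)$ of all $\ov a$ such that $D_{|\ov a|}(\ov y,\ov a)$ holds is a complex on $S(M)$.
\item (Links) $Q_{m,\alpha}(\ov x,\ov a)$ holds only if $\ov x$ is a simplex and $\ov a$ is an $m$-tuple in its \emph{link}
$$\lk(\ov x):=\bigcap_{j\in[n]}D(\bd_j\ov x).$$
\item (Filling) For every simplex $\ov x$, the function
$$\ov a\longmapsto\{\alpha\in\At_{|\ov a|} : Q_{|\ov a|,\alpha}(\ov x,\ov a)\}$$
is a solution on $\lk(\ov x)$.
\end{enumerate}
The class of all such structures is denoted by $\cK^n(\Pi)$.
\end{definition}

Axioms (1)--(3), coherence and agreement are visibly universal, and Lemma~\ref{labels} takes care of the remaining part of (4). Therefore $\cK^n(\Pi)$ is a universal class.

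It may help to keep the case $n=2$ in mind. There each point of $I_1\cup I_2$ selects a complex on the base, and each pair in $I_1\times I_2$ carries a solution on the intersection of the two complexes.

\subsection{Filling and amalgamation}

The next theorem says that the only obstruction to amalgamation is an unsolvable base, and that this obstruction first appears in dimension $n$.

\begin{theorem}
\label{amalgamation}
The following hold in $\cK^n(\Pi)$.
\begin{enumerate}
\item If $2\leq k<n$, then every $k$-system has a disjoint amalgam.
\item An $n$-system has a disjoint amalgam whenever $S(M_\emptyset)$ is solvable.
\item If $\lambda\geq\theta$ and some $\tau$-structure of size at most $\lambda$ is not solvable, then some $n$-system of size $\lambda$ has no amalgam.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) and (2) together. Let $(M_s : s\subsetneq[k])$ be a $k$-system with $k\leq n$, and let $N=\bigcup_s M_s$. For $b\in N$, the sets $s$ with $b\in M_s$ are closed under intersection, and we let $\supp(b)$ be the least of them. The support of a tuple is the union of the supports of its entries. Call a tuple \emph{old} if its support is not all of $[k]$, or equivalently if it lies in some $M_s$.

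Since the function symbols are unary, the $M_s$ determine their values on all of $N$. Let a relation hold of a tuple from $N$ just in case the tuple is old and the relation holds of it in some (equivalently, every) $M_s$ containing it. Then each $M_s$ is a substructure of $N$, and $N$ satisfies axioms (1)--(3) of Definition~\ref{filled}. It remains to arrange filling.

\begin{claim}
\label{boundary}
Suppose that $\ov x$ is a simplex of $N$, that $\ov a\in\lk(\ov x)$, and that $(\ov x,\ov a)$ is not old. Then $k=n$, the simplex $\ov x$ is not old, and $\ov a$ lies in $M_\emptyset$.
\end{claim}

\begin{proof}
For each $j\in[n]$ the tuple $(\bd_j\ov x,\ov a)$ is old, since $D_{|\ov a|}$ holds of it. Choose $i_j\in[k]$ outside its support. The support of $(\ov x,\ov a)$ is $[k]$, so $i_j\in\supp(x_j)$. If $j'\neq j$, then $x_j$ is an entry of $\bd_{j'}\ov x$, so $i_{j'}\notin\supp(x_j)$ and hence $i_{j'}\neq i_j$. Thus $i_1,\ldots,i_n$ are distinct elements of $[k]$. It follows that $k=n$ and that they exhaust $[k]$. All of them lie in $\supp(\ov x)$, and none lies in $\supp(\ov a)$.
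\end{proof}

Suppose first that the simplex $\ov x$ is old, and let $\ov a\in\lk(\ov x)$. By the Claim, $(\ov x,\ov a)$ lies in some $M_s$. The tuples $\ov a\pi$ lie in the same $M_s$, and they belong to the link of $\ov x$ there. So all the requirements of Definition~\ref{solution}(3) at $\ov a$ are inherited from $M_s$, and filling holds for $\ov x$.

Now suppose that $\ov x$ is not old. If $k<n$, then $\lk(\ov x)$ is empty by the Claim, and (1) is proved. If $k=n$, then $\lk(\ov x)$ is a complex on $S(M_\emptyset)$. By Lemma~\ref{global} there is a solution $q$ on the full complex of $S(M_\emptyset)$. For every simplex $\ov x$ which is not old, and every $m$-tuple $\ov a\in\lk(\ov x)$, add $(\ov x,\ov a)$ to $Q_{m,\alpha}$ for all $\alpha\in q(\ov a)$. No old tuple and no link is affected, so the $M_s$ are still substructures, and now every simplex is filled. This proves (2).

For (3), let $T$ be an unsolvable $\tau$-structure of size at most $\lambda$. Let $M_\emptyset$ have base $T$, together with $\lambda$ further points in $I_1$. Take new points $x_i\in I_i$ for $i\in[n]$, and put $\ov x=(x_1,\ldots,x_n)$. For $s\subsetneq[n]$ let $M_s=M_\emptyset\cup\{x_i : i\in s\}$. In $M_{[n]\setminus\{j\}}$, let $D(\bd_j\ov x)$ be the full complex on $T$. All other sets $D(\ov y)$, and all the relations $Q_{m,\alpha}$, are empty.

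Any simplex lying in one of the $M_s$ contains one of the further points of $I_1$. Since $n\geq2$, so does one of its faces, and its link is therefore empty. Hence we have an $n$-system of size $\lambda$ in $\cK^n(\Pi)$.

In an amalgam, the images of $x_1,\ldots,x_n$ would form a simplex whose link contains every tuple from the image of $T$. Restricting the solution carried by this simplex would give a solution on the full complex of $T$, contrary to Lemma~\ref{global}.
\end{proof}

\begin{corollary}
\label{criterion}
The class $\cK^n(\Pi)$ has the joint embedding property and no maximal models. For $\lambda\geq\theta$, the following are equivalent:
\begin{enumerate}
\item $\cK^n(\Pi)$ has $n$-amalgamation in $\lambda$;
\item $\cK^n(\Pi)$ has disjoint $n$-amalgamation in $\lambda$;
\item every $\tau$-structure of size at most $\lambda$ is solvable.
\end{enumerate}
\end{corollary}

\begin{proof}
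Any two members have a disjoint amalgam over the empty structure, by part (1) or (2) of the Theorem. This gives the first sentence. The equivalence is immediate from parts (2) and (3).
\end{proof}

\section{Sentences of $\cL_{\theta^+,\theta^+}$ control the first failure of amalgamation}

We now prove the main theorem. There are two steps. First we replace the long quantifiers of $\sigma$ by ordinary ones, at the cost of considering only models in which every sequence of length $\theta$ has a code. Then we use the base of a filled complex to force a solution to contain such a model.

\begin{theorem}
\label{main}
Let $\sigma$ be a sentence of $\cL_{\theta^+,\theta^+}$ and let $n\geq 2$. There is a class $\cK$, axiomatized by a universal sentence of $\cL_{\theta^+,\omega}$, such that:
\begin{enumerate}
\item $\cK$ has the joint embedding property, no maximal models, and disjoint $k$-amalgamation in all cardinals for $2\leq k<n$;
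\item if $\lambda\geq\theta$ and $\sigma$ has a model of size at least $\lambda$, then $\cK$ has disjoint $n$-amalgamation in $\lambda$; and
\item if $\mu$ is infinite and $\sigma$ has no model of size at least $\mu$, then $\cK$ fails $n$-amalgamation in every $\lambda\geq\mu^\theta$.
\end{enumerate}
\end{theorem}

Fix $\sigma$ for the rest of the section. Replacing functions and constants by their graphs, we may assume that its vocabulary is relational.

\begin{definition}
A structure $A$ whose vocabulary contains unary functions $e_i$ for $i<\theta$ is \emph{closed} if for every sequence $(a_i)_{i<\theta}$ from $A$ there is $b\in A$ with $e_i(b)=a_i$ for all $i$.
\end{definition}

\begin{lemma}
\label{closed}
There is a vocabulary $\tau_0$, containing the symbols of $\sigma$, a unary predicate $U$ and the functions $e_i$, and there is a universal $\tau_0$-sentence $\rho$, such that:
\begin{enumerate}
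\item every nonempty model of $\sigma$ is the $U$-part of a closed model of $\rho$; and
\item the $U$-part of every nonempty closed model of $\rho$ is a model of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all quantifiers in $\sigma$ are existential, that distinct blocks use disjoint sets of variables, and (adding dummy variables) that each block is indexed by $\theta$. For each block $(w_i)_{i<\theta}$ take a new variable $u$. Substitute $e_i(u)$ for $w_i$ throughout, and replace the quantifier $\exists(w_i)_{i<\theta}\,(\cdots)$ by
$$\exists u\,\Big(\bigwedge_{i<\theta}U(e_i(u))\wedge\cdots\Big).$$
An occurrence of a subformula lies at finite depth in the syntax tree of $\sigma$, so it is in the scope of only finitely many blocks. Therefore the resulting sentence $\sigma'$ belongs to $\cL_{\theta^+,\omega}$. By induction on subformulas, a closed structure with $U$ nonempty satisfies $\sigma'$ if and only if its $U$-part satisfies $\sigma$.

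Let $\rho$ be given by Fact~\ref{skolem} for the sentence $\sigma'\wedge\exists u\,U(u)$. Then (2) is clear. For (1), given $B\models\sigma$, take a set $A\supseteq B$ with $|A|^\theta=|A|$. Put $U=B$, let $b\mapsto(e_i(b))_{i<\theta}$ be a bijection from $A$ onto $A^\theta$, and expand to a model of $\rho$.
\end{proof}

Closedness cannot be expressed in $\cL_{\theta^+,\omega}$. Instead, we treat the elements of a $\tau$-structure as terms, built from variables by the functions of $\tau_0$ and by an operation which forms sequences. A solution will have to evaluate these terms. An arbitrary $\tau$-structure may also contain ill-founded terms, so we only insist on evaluating a term once its immediate subterms have been evaluated.

\begin{definition}
\label{the_problem}
A \emph{kind} is a function symbol of $\tau_0$ (constants count as functions of arity $0$) or one of two new symbols $\var$ and $\seq$. The vocabulary $\tau$ consists of unary functions $f_i$ for $i<\theta$ and a unary predicate $P_F$ for each kind $F$. An element $t$ \emph{has kind $F$} if $P_F(t)$ holds and $P_G(t)$ fails for all $G\neq F$.

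Let $\tau^+$ be the disjoint union of $\tau$, $\tau_0$, a unary predicate $W$ and a unary function $g$. Let $\phi$ be the conjunction of $\rho$ with the following statements, for all $t$ and $t'$.
\begin{enumerate}
\item[(a)] If $t$ has kind $\var$, then $W(t)$ and $U(g(t))$ hold. If $t\neq t'$ both have kind $\var$, then $g(t)\neq g(t')$.
\item[(b)] If $t$ has kind $F$, an $m$-ary function symbol, and $W(f_i(t))$ holds for all $i<\theta$, then $W(t)$ holds and
$$g(t)=F\big(g(f_0(t)),\ldots,g(f_{m-1}(t))\big).$$
\item[(c)] If $t$ has kind $\seq$ and $W(f_i(t))$ holds for all $i<\theta$, then $W(t)$ holds and
$$e_i(g(t))=g(f_i(t))\quad\text{for all }i<\theta.$$
\end{enumerate}
Then $\phi$ is a universal sentence, and we put $\Pi_\sigma=(\tau,\tau^+,\phi)$.
\end{definition}

\begin{lemma}
\label{solvable}
If $\sigma$ has a model of size at least $\lambda$, where $\lambda$ is infinite, then every $\tau$-structure of size at most $\lambda$ is solvable.
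\end{lemma}

\begin{proof}
Let $S$ be such a structure. By Lemma~\ref{closed}(1) there is a closed model $A$ of $\rho$ with $|U^A|\geq\lambda$. Identify $S$ with a subset of $A$. Extend the $\tau$-structure of $S$ to $A$ by letting the $f_i$ fix every point outside $S$ and letting the $P_F$ fail there. Thus only elements of $S$ have a kind.

Let $W_0$ be the set of elements of kind $\var$. For an ordinal $\xi>0$, let $W_\xi$ be the set of elements $t$, of some kind other than $\var$, such that $f_i(t)\in\bigcup_{\eta<\xi}W_\eta$ for all $i<\theta$. Let $W$ be the union of all the $W_\xi$. If $t$ has a kind other than $\var$ and every $f_i(t)$ is in $W$, then $t\in W$.

We define $g(t)$ for $t\in W$ by recursion on the least $\xi$ with $t\in W_\xi$. On $W_0$, let $g$ be any injection into $U^A$. If $\xi>0$, then all the values $g(f_i(t))$ are already defined. When the kind of $t$ is a function symbol, define $g(t)$ by the equation in (b). When it is $\seq$, use closedness of $A$ to choose $g(t)$ satisfying the equations in (c). Outside $W$, define $g$ arbitrarily.

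The resulting expansion of $A$ satisfies $\phi$, and $S$ is a substructure of its $\tau$-reduct.
\end{proof}

\begin{lemma}
\label{unsolvable}
If $\mu$ is infinite and $\sigma$ has no model of size at least $\mu$, then some $\tau$-structure of size at most $\mu^\theta$ is not solvable.
\end{lemma}

\begin{proof}
Let $T$ be the set of well-founded terms on $\mu$ variables. That is, $T$ is the least set which contains the variables and contains the formal expression $F(t_i : i<\theta)$ whenever $F\neq\var$ is a kind and all the $t_i$ are in $T$. As $\theta^+$ is regular, $T$ is generated in $\theta^+$ steps. Each step produces at most $\mu^\theta$ terms, so $|T|\leq\mu^\theta$.

Make $T$ into a $\tau$-structure as follows. A variable has kind $\var$ and is fixed by every $f_i$. The term $F(t_i : i<\theta)$ has kind $F$, and its image under $f_i$ is $t_i$.

Suppose that $T$ is a $\tau$-substructure of some $A\models\phi$. By (a)--(c) and induction on terms, $T\subseteq W^A$. Consequently the equations in (b) and (c) hold at every term of the relevant kind. Let $A_0=g(T)$.

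If $F$ is an $m$-ary function symbol of $\tau_0$ and $t_0,\ldots,t_{m-1}\in T$, choose $t_i\in T$ arbitrarily for $m\leq i<\theta$. By (b),
$$F(g(t_0),\ldots,g(t_{m-1}))=g\big(F(t_i : i<\theta)\big)\in A_0.$$
So $A_0$ is a $\tau_0$-substructure of $A$, and it satisfies $\rho$ because $\rho$ is universal.

Next, any sequence of length $\theta$ from $A_0$ has the form $(g(t_i))_{i<\theta}$. By (c), it is coded by the element $g(\seq(t_i : i<\theta))$ of $A_0$. So $A_0$ is closed, and by Lemma~\ref{closed}(2) its $U$-part is a model of $\sigma$. By (a), this model has at least $\mu$ elements, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\cK=\cK^n(\Pi_\sigma)$. Part (1) follows from Theorem~\ref{amalgamation}(1) and Corollary~\ref{criterion}. Parts (2) and (3) follow from Corollary~\ref{criterion} together with Lemmas~\ref{solvable} and~\ref{unsolvable} respectively.
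\end{proof}

\begin{corollary}
\label{lower_bound}
Every Hanf bound for amalgamation at $\theta$ is at least $h(\theta)$. This remains true if one considers only universal classes with joint embedding and no maximal models.
\end{corollary}

\begin{proof}
Suppose that $\theta\leq\mu<h(\theta)$. Then some sentence $\sigma$ of $\cL_{\theta^+,\theta^+}$ has a model of size at least $\mu$ but does not have arbitrarily large models. The class given by Theorem~\ref{main} for $\sigma$ and $n=2$ has amalgamation in $\mu$ and fails it in all sufficiently large cardinals.
\end{proof}

\section{Examples of amalgamation spectra}

In this section we apply Theorem~\ref{main} to particular sentences, and we write $\cK_\sigma$ for $\cK^2(\Pi_\sigma)$. The sentences themselves are familiar from the theory of infinitary languages (see \cite{Di}). They use the fact that well-foundedness is expressible in $\cL_{\omega_1,\omega_1}$. Each example has a counterpart for $n$-amalgamation, with the same proof.

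We begin with the two natural candidates for the Hanf number.

\begin{proposition}
\label{beths}
Let $\delta$ be $\theta^+$ or $(2^\theta)^+$. There is a universal class which has amalgamation in $\lambda\geq\theta$ if and only if $\lambda\leq\beth_\delta$. In particular, $\beth_\delta$ is not a Hanf bound for amalgamation at $\theta$.
\end{proposition}

\begin{proof}
Write $\delta=\nu^+$. Let $\sigma$ assert the following:
\begin{enumerate}
\item $E$ is an extensional binary relation, $<$ well-orders a set $O$, and $r$ is a function into $O$ such that $x\mathrel{E}y$ implies $r(x)<r(y)$;
\item for each $o\in O$, the function $F(o,\cdot)$ injects the predecessors of $o$ into a set $C$; and
\item any two elements of $C$ are separated by one of the unary predicates $C_i$, $i<\theta$, and, in the case $\nu=\theta$, each element of $C$ lies in exactly one $C_i$.
\end{enumerate}
In a model of $\sigma$ we have $|C|\leq\nu$, so $O$ has order type at most $\delta$. The Mostowski collapse of $E$ then embeds the model into $V_\delta$. Conversely, $(V_\delta,\in)$ expands to a model of $\sigma$. So the largest models of $\sigma$ have size $\kappa=|V_\delta|=\beth_\delta$.

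This $\kappa$ is a strong limit cardinal of cofinality greater than $\theta$. Hence $\kappa^\theta=\kappa$, and $(\kappa^+)^\theta=\kappa^+$ by Hausdorff's formula. Now apply Theorem~\ref{main} with $\mu=\kappa^+$.
\end{proof}

From here on $\theta=\aleph_0$, so each class is axiomatized by a universal sentence of $\cL_{\omega_1,\omega}$ in a countable vocabulary.

\begin{proposition}
\label{large}
\begin{enumerate}
\item There is a universal class which has amalgamation in an infinite cardinal $\lambda$ if and only if there is no strongly inaccessible cardinal below $\lambda$.
\item There is a universal class which has amalgamation in an infinite cardinal $\lambda$ if and only if $\lambda\not\to(\omega)^{<\omega}_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\sigma$ say that $<$ well-orders the universe, and that for each element $\alpha$ beyond position $\omega$ there is $\beta<\alpha$ such that one of the following holds: $F(\alpha,\cdot)$ maps $\beta$ cofinally into $\alpha$, or the sets $\{\eta<\beta : R(\alpha,\xi,\eta)\}$ for $\xi<\alpha$ are pairwise distinct. An ordinal expands to a model of $\sigma$ if and only if none of its elements is strongly inaccessible. If there is no inaccessible, then $\sigma$ has models of every size. Otherwise its largest models have size $\kappa$, the first inaccessible, and $(\kappa^+)^{\aleph_0}=\kappa^+$. In both cases Theorem~\ref{main} applies.

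(2) Take an $m$-ary relation $C_m$ for each $m\geq1$. Let $\sigma$ say that each $C_m$ is invariant under permutations of its arguments, and that there is no sequence of distinct elements $(v_i)_{i<\omega}$ on whose $m$-element subsets $C_m$ is constant for every $m$. Then $\sigma$ has a model of size at least $\lambda$ if and only if $\lambda\not\to(\omega)^{<\omega}_2$. If there is a cardinal $\kappa$ with $\kappa\to(\omega)^{<\omega}_2$, the least one is strongly inaccessible (see \cite[\S7]{Ka}). So $\kappa^{\aleph_0}=\kappa$, and we apply Theorem~\ref{main} with $\mu=\kappa$.
\end{proof}

\begin{remark}
Kunen \cite{Ku} showed that in the inner model $L[U]$ for a measurable cardinal, $h(\aleph_0)$ is larger than the measurable. By Theorem~\ref{main}, in that model there is a universal class which has amalgamation in every infinite cardinal up to and including the measurable, and fails it later.
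\end{remark}

Next we show that the method is optimal under $V=L$. For a formula $\chi(v)$ of set theory and a set $r\subseteq\omega$, let $\alpha(\chi,r)$ be the least ordinal $\alpha>\omega$ with $V_\alpha\models\chi(r)$, if there is one. Let $\ell$ be the supremum of all these ordinals.

We use two standard facts about $L$ (see \cite[Chapter~13]{Je}). There is a first-order sentence $\sigma_0$ whose transitive models are exactly the sets $L_\gamma$ with $\gamma$ a limit ordinal. Also, $V=L$ implies GCH, and it implies that $L_\kappa$ is the set $H_\kappa$ of sets of hereditary size less than $\kappa$, for every uncountable cardinal $\kappa$.

\begin{theorem}
\label{in_L}
\begin{enumerate}
\item The first failure of a universal class, if it exists, is less than $\ell$.
\item Assume $V=L$ and let $\alpha=\alpha(\chi,r)$. There is a universal class which has amalgamation in an infinite cardinal $\lambda$ if and only if $\lambda\leq|V_\alpha|$.
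\end{enumerate}
Consequently, if $V=L$, then $\ell$ is the supremum of the first failures of universal classes, and every Hanf bound for amalgamation at $\aleph_0$ is at least $\ell$.
\end{theorem}

\begin{proof}
(1) Let $r\subseteq\omega$ code the sentence defining the class, and let $\lambda$ be the first failure. If a $2$-system of infinite size $\nu$ has an amalgam, then it has one of size $\nu$. Both the system and such an amalgam have isomorphic copies in $V_{\nu+\omega}$. So for a limit ordinal $\alpha>\omega$, the set $V_\alpha$ decides correctly, for each cardinal below $\alpha$, whether the class has amalgamation in that cardinal.

Let $\chi(v)$ say that there is no largest ordinal and that the class coded by $v$ fails amalgamation in some infinite cardinal. Then $\alpha(\chi,r)=\lambda+\omega$, and so $\lambda<\ell$.

(2) Let $\kappa=|V_\alpha|$, an uncountable cardinal. Say that $x$ is a \emph{level} if there are an ordinal $\beta>\omega$ and a function $H$ with domain $\beta+1$ such that $H(\beta)=x$ and, for all $\xi\leq\beta$ and all $y$,
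$$y\in H(\xi)\iff y\subseteq H(\eta)\text{ for some }\eta<\xi.$$
Let $\sigma$ say that the membership relation is well-founded and extensional, that $\sigma_0$ holds, that a constant $c$ denotes $r$, and that no level satisfies $\chi(c)$. The clause about $c$ is expressible because each natural number is definable.

The set $L_\kappa=H_\kappa$ contains $r$ and contains every subset of each of its elements. So anything which it regards as a level is a true $V_\beta$ with $|V_\beta|<\kappa$, and therefore $\beta<\alpha$. By minimality of $\alpha$, it follows that $L_\kappa\models\sigma$.

On the other hand, any model of $\sigma$ is isomorphic to some $L_\gamma$. If $\gamma\geq\kappa^+$, then $L_\gamma\supseteq H_{\kappa^+}$ contains the sequence $(V_\xi)_{\xi\leq\alpha}$. It then regards $V_\alpha$ as a level satisfying $\chi(r)$, which is impossible. So the largest models of $\sigma$ have size $\kappa$. As $(\kappa^+)^{\aleph_0}=\kappa^+$ by GCH, the class $\cK_\sigma$ is as required.

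The last assertion follows from (1) and (2), because $|V_\alpha|^+>\alpha$.
\end{proof}

Our final example concerns absoluteness.

\begin{proposition}
\label{absolute}
There is a universal class which has amalgamation in all infinite cardinals if every subset of $\omega$ is constructible, and otherwise fails amalgamation in all $\lambda\geq2^{\aleph_0}$. Hence, for every $\alpha\geq1$, amalgamation in $\aleph_\alpha$ is not absolute between models of GCH with the same cardinals.
\end{proposition}

\begin{proof}
Let $\sigma$ say that the membership relation is well-founded and extensional, that $\sigma_0$ holds, and that for all sequences $(v_i)_{i<\omega}$ and $(w_i)_{i<\omega}$ the set $\{i<\omega : v_i=w_i\}$ belongs to the model. Up to isomorphism, the models of $\sigma$ are the sets $L_\gamma$, for $\gamma$ a limit ordinal, which contain every subset of $\omega$. So $\sigma$ has arbitrarily large models if every subset of $\omega$ is constructible, and no models otherwise. The first assertion follows from Theorem~\ref{main}, with $\mu=\aleph_0$.

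The sentence defining $\cK_\sigma$ is obtained from $\sigma$ by an explicit syntactic construction. So we may use the same sentence in $L$ and in the extension of $L$ by one Cohen real. These two models have the same cardinals and both satisfy GCH. The class has amalgamation in all infinite cardinals in the first, and in no uncountable cardinal in the second.
\end{proof}

Two questions are left open by these examples. First, the cardinals in which a class of filled complexes has amalgamation always form an initial segment, and for a given $\theta$ there is only a set of such classes. So they cannot show that a Hanf number for amalgamation fails to exist. To refute Grossberg's conjecture outright, one would need a single class in which amalgamation holds in arbitrarily large cardinals and also fails in arbitrarily large cardinals. Second, the classes $\cK_\sigma$ realize continuum many types, and we do not know whether the first failure can be equally late for a complete sentence of $\cL_{\omega_1,\omega}$.

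\end{document}
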